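\documentclass{amsart}
\usepackage{hyperref}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{lemma}{Lemma}
\newtheorem*{elemma}{Exchange Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A comparison principle for systems]{A comparison principle for systems with variational structure and plane-like standing waves in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the periodic minimizing standing waves of a bistable gradient system in a periodic medium are totally ordered, with no assumption of cooperativity or symmetry. This holds in dimensions $n\le7$ when the one-dimensional connection is unique and nondegenerate and the period is large compared with the width of the interface. As a consequence, in every direction, rational or not, there is a minimizer whose interface lies in a slab of universal width. This extends to systems the scalar theory of Moser, Caffarelli--de la Llave and Valdinoci. An example shows that for general bistable systems such minimizers need not exist.
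\end{abstract}

\maketitle

\section{Introduction}
This paper is about the system
\begin{equation}\label{system}
\Delta u=W_u(x/L,u),\text{ for } u:\R^n\to\R^m,
\end{equation}
where $W(y,u)$ is of class $C^3$ and $\Z^n$-periodic in $y$, and $L\ge1$ is the period of the medium. In the variable $x/L$ it is the vector Allen--Cahn system with interface width $1/L$. The energy is
\[ J_\Omega(u)=\int_\Omega e(u)\dd x,\qquad e(u)=\tfrac12|\nabla u|^2+W(x/L,u). \]
By a \emph{minimizer} we mean a bounded solution whose energy cannot be lowered by compactly supported perturbations.

The first two hypotheses say that the system is bistable and that its solutions obey a uniform bound.

\begin{hypothesis}\label{h1}
There are $a_-\ne a_+$ in $\R^m$ such that, for every $y$, $W(y,a_\pm)=0$, the matrices $W_{uu}(y,a_\pm)$ are positive definite, and $W(y,u)>0$ for $u\neq a_\pm$.
\end{hypothesis}

\begin{hypothesis}\label{h2}
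There is $M>0$ such that $W_u(y,u)\cdot u>0$ for $|u|\ge M$.
\end{hypothesis}

The third concerns the ODE obtained by freezing $y$.

\begin{hypothesis}\label{h3}
For every $y$, the action $\int_\R(\frac12|f'|^2+W(y,f))\dd t$ has, up to translations, only one minimizer $U_y$ with $U_y(\pm\infty)=a_\pm$. The kernel of $-\frac{d^2}{dt^2}+W_{uu}(y,U_y)$ in $L^2(\R;\R^m)$ is spanned by $U_y'$.
\end{hypothesis}

If $W=q(y)W_0(u)$ with $q>0$, Hypothesis \ref{h3} involves only $W_0$, and it can be achieved by an arbitrarily small perturbation of $W_0$ (see Section \ref{s-conn}). We assume nothing about the signs of the entries of $W_{uu}$, and the oscillation of $W$ in $y$ may be large.

Alikakos and Fusco \cite{af} constructed a standing wave from $a_-$ to $a_+$ for a bistable system on a periodic cylinder, using a variational maximum principle that compares a minimizer with a well; see also \cite{bmr}. In a medium that is periodic in all variables, this gives a wave in each rational direction. The bound on its width depends on the direction, so one cannot pass to irrational directions.

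For a scalar equation this difficulty was overcome long ago. Following Morse \cite{morse} and Hedlund \cite{hedlund}, plane-like minimizers in every direction were obtained by Moser \cite{moser} and Bangert \cite{bangert} for graphs, by Caffarelli and de la Llave \cite{cl} for sets, and by Valdinoci \cite{val} for phase transitions; see also \cite{rs}. All these works rest on the identity
\begin{equation}\label{lattice}
J(\min\{u,v\})+J(\max\{u,v\})=J(u)+J(v),
\end{equation}
which shows that two periodic minimizers cannot cross. For systems there is no such identity, and Hedlund's metric on the three-torus \cite{hedlund} shows that the conclusion may fail in higher codimension. The homogenized surface tension of a system is known to exist \cite{cfhp}, but we know of no theorem on plane-like minimizers for systems without an order structure.

Fix $r_0<|a_+-a_-|/4$ so small that $W(y,\cdot)$ is uniformly convex on the balls $B_{2r_0}(a_\pm)$, and set
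\[ P(u)=\{x\mid |u(x)-a_+|\le r_0\},\qquad \Sigma_u=\{x\mid|u(x)-a_+|=r_0\}. \]

\begin{theorem}\label{t1}
Let $2\le n\le7$ and assume Hypotheses \ref{h1}--\ref{h3}. There are $L_0,C,\mu>0$, depending only on $W$ and $n$, such that for every $L\ge L_0$ and every unit vector $\omega\in\R^n$ system \eqref{system} has a minimizer $u$ with
\begin{equation}\label{width}
|u(x)-a_\pm|\le Ce^{-\mu(\pm\omega\cdot x-CL)},\text{ for } \pm\omega\cdot x\ge CL.
\end{equation}
Moreover, for $k\in L\Z^n$,
\begin{equation}\label{birkhoff}
P(u)+k\subset P(u)\text{ if }\omega\cdot k\ge0,\qquad u(\cdot+k)=u\text{ if }\omega\cdot k=0.
\end{equation}
\end{theorem}

Theorem \ref{t1} follows from a comparison principle. Let $\omega$ be rational, let $\Lambda\subset L\Z^n\cap\omega^\perp$ be a lattice of rank $n-1$, and let $X=\R^n/\Lambda$. A \emph{periodic minimizer} is a minimizer of $J_X$ in
\[ \mathcal A=\{u\in W^{1,2}_{\rm loc}(X;\R^m)\mid u-a_\pm\in W^{1,2}(X\cap\{\pm\omega\cdot x>0\})\}. \]
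We identify it with its lift to $\R^n$.

\begin{theorem}\label{t2}
Under the assumptions of Theorem \ref{t1}, let $L\ge L_0$ and let $u,v$ be periodic minimizers on the same cylinder $X$. Then
\[ u\equiv v,\quad\text{or}\quad P(u)\subset\inte P(v),\quad\text{or}\quad P(v)\subset\inte P(u). \]
Every periodic minimizer is a minimizer on $\R^n$, satisfies \eqref{birkhoff}, and satisfies \eqref{width} after a translation in $L\Z^n$.
\end{theorem}

The essential point is that $L_0$ does not depend on $\omega$ or $\Lambda$. On a large cylinder two minimizers could cross at an arbitrarily small angle, so a version of \eqref{lattice} with a small additive error would be of no use. Some restriction is also necessary, as the following analogue of Hedlund's example shows.

\begin{theorem}\label{t3}
For $n=m=2$ and $L=1$ there is a smooth potential that satisfies Hypotheses \ref{h1} and \ref{h2} and has the following property. If $\omega_1,\omega_2>0$, no minimizer tends to $a_\pm$ uniformly as $\omega\cdot x\to\pm\infty$.
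\end{theorem}

We do not know whether Theorem \ref{t1} holds for $n\ge8$. Our example also does not decide whether Hypothesis \ref{h3} or the condition $L\ge L_0$ can be dropped separately.

The main tool is the Exchange Lemma of Section \ref{s-exch}. We exchange $u$ and $v$ across the set of points that are equidistant from their interfaces. The cost of the exchange is a small multiple of the \emph{local} size of $|v-u|^2$, however small that size is, whereas a crossing allows us to gain a fixed multiple of it. This argument leaves errors only where an interface comes back close to itself, or where the two interfaces face each other at a large scale. We call such configurations defects. A defect produces an exponentially small error, and in Section \ref{s-def} we show that it forces a much larger crossing between $u$ and one of finitely many translates of $u$. It follows that there are no defects. Section \ref{s-var} contains the estimates for a single minimizer, and Section \ref{s-ex} the example.

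\section{The periodic variational problem}\label{s-var}
Until Section \ref{s-ex} we assume Hypotheses \ref{h1}--\ref{h3} and $2\le n\le7$. Constants $c,C$ depend only on $W$ and $n$. Balls and distances are taken in $\R^n$, and $N_r(A)$ is the $r$-neighborhood of $A$. Radial projection onto $\overline{B_M}$ lowers the energy. We may therefore modify $W$ for $|u|>M+1$ so that $W_{uu}$ is bounded, and all minimizers satisfy $|u|\le M$ and $|\nabla u|\le C$.

\subsection{Connections}\label{s-conn}
Fix $y$, and write $W^0=W(y,\cdot)$ and $U=U_y$. Let $\sigma$ be the action of $U$, and let $\mathcal E(f)$ be the action of $f$ minus $\sigma$. By the maximum principle of \cite[Theorem 2]{af}, if $|U-a_+|\le r_0$ at the ends of an interval, the same holds inside. Hence $\{|U-a_+|\le r_0\}$ is a half-line, which we normalize to be $[0,\infty)$. There $|U-a_+|^2$ is strictly convex and tends to zero, so $\frac{d}{dt}|U-a_+|<0$ at $t=0$.

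The next lemma is known; see \cite{schatzman,afs}. Part (iii) follows from (ii) and the convergence of minimizing sequences up to translations. The constants are uniform because $y$ ranges over a compact torus.

\begin{lemma}\label{l-conn}
There are $\lambda,e_0,C>0$, independent of $y$, such that the following hold.
\begin{enumerate}
\item[(i)] $\frac12|U'|^2=W^0(U)>0$, the number $\sigma$ is the distance from $a_-$ to $a_+$ in the metric $\sqrt{2W^0}\,|du|$, and $|U-a_\pm|+|U'|\le Ce^{-\lambda|t|}$ for $\pm t\ge0$.
\item[(ii)] $-\frac{d^2}{dt^2}+W^0_{uu}(U)\ge\lambda$ on the orthogonal complement of $U'$.
\item[(iii)] If $f-U\in W^{1,2}$, $|f|\le M$ and $\mathcal E(f)\le e_0$, then $\inf_h\|f-U(\cdot-h)\|_{L^2}^2\le C\mathcal E(f)$.
\end{enumerate}
\end{lemma}

\begin{remark}
Let $W_0$ be an autonomous potential that satisfies Hypotheses \ref{h1} and \ref{h2}, and let $U$ be any minimizing connection. Add to $W_0$ a small nonnegative function that vanishes exactly on $\overline{U(\R)}$ and whose Hessian is positive in the normal directions near $U(0)$. Then $U$ is the only minimizer, and an element of the kernel has the form $\beta U'$ near $t=0$. Its Wronskian with $U'$ vanishes, so $\beta$ is constant and Hypothesis \ref{h3} holds.
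\end{remark}

A \emph{planar connection} is a map $U_y(\nu\cdot x-h)$ with $|\nu|=1$. We write $x=(z,t)$, with $t=\nu\cdot x-h$ and $z\in\nu^\perp$.

\begin{lemma}\label{l-liouville}
There is $\kappa>0$ with the following property. Let $\Delta\phi=W^0_{uu}(V)\phi$ and $|\phi|\le e^{\kappa|x|}$ on $\R^n$. If $V\equiv a_\pm$, then $\phi=0$. If $V=U(t)$, then $\phi=w(z)U'(t)$ with $w$ harmonic.
\end{lemma}

\begin{proof}
Where $V$ is within $r_0$ of a well we have $\Delta|\phi|\ge c|\phi|$. For small $\kappa$, the function $\exp(2\kappa\sqrt{1+|x|^2})$ is a supersolution of this inequality and grows faster than $|\phi|$. This proves the first claim. In the second case, comparison with $\exp(2\kappa\sqrt{1+|z|^2}-c'|t|)$ outside a slab gives $|\phi|\le C_\phi e^{2\kappa|z|-c'|t|}$. Write $\phi=w(z)U'+\psi$, with $\psi(z,\cdot)\perp U'$. Then $\Delta w=0$ and $\Delta_z\|\psi\|_{L^2(\R)}^2\ge2\lambda\|\psi\|_{L^2(\R)}^2$. If $\kappa$ is small, the growth bound forces $\psi=0$.
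\end{proof}

\subsection{Existence and a cut-off inequality}
Periodic minimizers exist, as in \cite{af,bmr}. To see this, take a minimizing sequence with $|u_j|\le M$. After lattice translations, the mean of $u_j$ over some unit slab near $\omega\cdot x=0$ stays away from the wells. A weak limit $u$ then has finite positive energy and is asymptotic to wells $b_\pm$ at the two ends. If $b_-=a_+$, we replace $u_j$ by $a_+$ to the right of a distant slab on the left, chosen so that $u_j$ has little energy in it. This saves almost $J_X(u)$, which is impossible. The case $b_+=a_-$ is excluded in the same way. Hence $u\in\mathcal A$, and $u$ is a periodic minimizer. It tends uniformly to $a_\pm$ at the ends.

In the rest of this section $u$ is a periodic minimizer, $P=P(u)$, $\Sigma=\Sigma_u$, and
\[ I=\{x\mid|u(x)-a_+|\ge r_0,\ |u(x)-a_-|\ge r_0\}. \]
The lift of $u$ minimizes in balls of radius less than $L/2$, but we do not yet know this in larger balls. The first inequality below substitutes for it. Fix an $L\Z^n$-invariant grid of cubes with side in $[\frac12,1]$.

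\begin{lemma}\label{l-cut}
For $a\in\{a_-,a_+\}$ and every finite union $\Omega\subset\R^n$ of grid cubes,
\begin{equation}\label{cut}
J_\Omega(u)\le C\sum_{F}\,\sup_{N_2(F)}|u-a|^2,
\end{equation}
where $F$ ranges over the faces in $\partial\Omega$. Moreover,
\begin{gather}
cr^{n-1}\le J_{B_r(p)}(u)\le Cr^{n-1},\text{ for }p\in I\text{ and } r\ge1,\label{growth}\\
\dist(u(x),\{a_-,a_+\})+|\nabla u(x)|\le Ce^{-c\dist(x,I)}.\label{tails}
\end{gather}
\end{lemma}

\begin{proof}
For a union of cubes in $X$, replace $u$ by $a$ on that union and interpolate in a unit layer. Since $|\Delta u|\le C|u-a|$, the gradient is controlled locally by $\sup|u-a|$, and \eqref{cut} follows. For $\Omega\subset\R^n$, let $N(x)$ be the number of preimages of $x\in X$ in $\Omega$. Apply the inequality to the sets $\{N>j\}$ and sum over $j\ge0$. The jump of $N$ across a face is at most the number of lifts of that face in $\partial\Omega$, so \eqref{cut} holds in $\R^n$. It gives the upper bound in \eqref{growth}.

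Let $\alpha(r)=r^{1-n}J_{B_r(p)}(u)$, and let $\vartheta$ be a cut-off function equal to $1$ on $B_{r_0}(a_+)$ and supported in $B_{2r_0}(a_+)$. Then $|\nabla\vartheta(u)|\le Ce(u)$. By the relative isoperimetric inequality, for one of the wells $a$,
\[ \int_{B_r(p)}|u-a|^2\le CJ_{B_r(p)}(u)+CJ_{B_r(p)}(u)^{n/(n-1)}. \]
Averaging \eqref{cut} over radii gives $\alpha(r/2)\le C(r^{-1}+\alpha(r)^{1/(n-1)})\alpha(r)$ for large $r$. Thus a small value of $\alpha$ persists down to a fixed radius, where $\alpha\ge c$ by the gradient bound. This proves the lower bound. Finally, $\Delta|u-a_\pm|^2\ge c|u-a_\pm|^2$ where $|u-a_\pm|<r_0$, which gives \eqref{tails}.
\end{proof}

\subsection{The interface below the period}
The next proposition is the vector counterpart of Savin's regularity theorem \cite{savin} that we need; for entire minimizers in the plane see \cite{ss}. The proof follows De Giorgi's scheme (cf.\ \cite{wang} for the scalar equation), with the modulated energy of \cite{fls} in the role of the excess.

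\begin{proposition}\label{p-reg}
{\rm(i)} Let $L_j\to\infty$, let $u_j$ be periodic minimizers, and let $x_j\in\R^n$. Along a subsequence, $u_j(x_j+\cdot)$ converges in $C^2_{\rm loc}$ to a well or to a planar connection for $W(y,\cdot)$, where $y=\lim x_j/L_j$ modulo $\Z^n$.

{\rm(ii)} For every $\eta>0$ there is $\delta>0$ such that, for large $L$ and every $p\in\Sigma$, the set $P$ coincides in $B_{\delta L}(p)$ with the epigraph, in some direction $\nu$, of a $C^1$ function with Lipschitz constant at most $\eta$.
\end{proposition}

\begin{proof}
For $p\in I$, freeze $W^0=W(p/L,\cdot)$. By Hypothesis \ref{h1},
\[ |W(x/L,b)-W^0(b)|\le C|x-p|W^0(b)/L,\text{ for }|b|\le M. \]
So in $B_r(p)$, with $r<L/2$, the map $u$ minimizes the frozen energy up to an error $Cr^n/L$. Let $\Theta(b)$ be the smaller of $\sigma$ and the distance from $a_-$ to $b$ in the metric of Lemma \ref{l-conn}. For $|\nu|=1$ set
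\[ e_\nu=\tfrac12|\nabla u|^2+W^0(u)-\partial_\nu\Theta(u),\qquad E(r)=\min_{\nu}r^{1-n}\int_{B_r(p)}e_\nu . \]
Since $|\partial_\nu\Theta(u)|\le\sqrt{2W^0(u)}\,|\partial_\nu u|$, we have
\begin{equation}\label{enu}
e_\nu\ge\tfrac12|\nabla_{\nu^\perp}u|^2,\qquad e_\nu+e_{\nu'}\ge\tfrac14|\nu-\nu'|^2\big(\tfrac12|\nabla u|^2+W^0(u)\big).
\end{equation}

\subsubsection*{Step 1}
Consider a sequence with $r\to\infty$ and $r/L\to0$. By the Modica--Mortola theory for systems \cite{ft,baldo}, the maps $u(p+r\,\cdot)$ subconverge in $L^1_{\rm loc}$ to a map with values $a_\pm$ whose jump set is a perimeter-minimizing boundary. The rescaled energy densities converge to the area of this boundary times the limiting value of $\sigma$. By \eqref{growth} the boundary contains $0$, and the rescaled sets $I$ converge to it. Since $n\le7$, it is a hyperplane \cite{giusti}. Hence $E(r)\to0$, and $I\cap B_r(p)$ lies within $o(r)$ of the hyperplane through $p$ normal to an optimal $\nu$.

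\subsubsection*{Step 2}
We claim that there are $\tau\in(0,\frac18)$ and $r_1,\delta_1,C>0$ such that
\begin{equation}\label{decay}
E(\tau r)\le\tau E(r)+C(r/L+r^{-2n}),\text{ for } r_1\le r\le\delta_1L.
\end{equation}
If \eqref{decay} fails for a given $\tau$, there is a sequence as in Step 1 along which $E(\tau r)>\tau E$ and $E\gg r/L+r^{-2n}$, where $E=E(r)\to0$. Take $p=0$ and the optimal $\nu=e_n$, write $x=(z,t)$, and let $B'_s$ denote balls in $\R^{n-1}$. By \eqref{tails} we may cut off $u$ to $a_\pm$ for $\pm t\ge r/3$, $z\in B'_{r/2}$, and do the same for competitors, with exponentially small errors. These errors and $Cr^n/L$ are $o(r^{n-1}E)$. With norms taken in $L^2(dt)$, set
\[ \bar e(z)=\int e_\nu\dd t=\mathcal E(u(z,\cdot))+\tfrac12\|\nabla_zu\|^2,\qquad H(z)=\frac1\sigma\int\big(\Theta(U)-\Theta(u)\big)\dd t. \]
Then $\int_{B'_{r/2}}\bar e\le Cr^{n-1}E$ and $|H|=o(r)$.

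For $f=u(z,\cdot)$, the sum of the squares of $\|f'\|$ and $\|\sqrt{2W^0(f)}\|$ is $2\sigma+2\mathcal E(f)$, and their product is at least $\sigma$. Hence $\|\sqrt{2W^0(f)}\|\le\sqrt\sigma+2\sqrt{\bar e}$, and
\begin{equation}\label{gradH}
|\nabla H|\le\sqrt{2\bar e/\sigma}+C\bar e .
\end{equation}
If $f=U(\cdot-h)+\psi$, then $|H-h|\le C(\|\psi\|+\|\psi\|^2)$. So Lemma \ref{l-conn} gives $\|f-U(\cdot-H)\|^2\le C\bar e$ when $\bar e\le e_0$.

By \eqref{gradH} and Lipschitz truncation \cite[\S6.6]{eg}, there is a function $g$ with $|\nabla g|\le C$ and $|g|=o(r)$ that equals $H$ outside a set of measure $Cr^{n-1}E$. On every slice $\|f-U(\cdot-g)\|^2=o(r)$, by \eqref{tails}. Therefore
\begin{equation}\label{approx}
\int_{B'_{r/2}}|\nabla g|^2\le Cr^{n-1}E,\qquad \int_{B'_{r/2}}\|u-U(\cdot-g)\|^2=o(r^nE).
\end{equation}
Let $\bar g$ be the mean of $g$, and put $\gamma_r(z)=(g(rz)-\bar g)/(r\sqrt E)$. Along a subsequence, $\gamma_r\to\gamma$ weakly in $W^{1,2}(B'_{1/2})$ and strongly in $L^2$. The measures $\bar e(rz)E^{-1}\dd z$ and $|\nabla\gamma_r|^2\dd z$ converge to limits $\beta$ and $\beta'$. The same normalization of $H$ converges to $\gamma$ in $L^1$. By \eqref{gradH}, $\beta\ge\frac\sigma2|\nabla\gamma|^2\dd z$.

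Let $s<s'<s''<\frac12$, let $\zeta$ be a cut-off function between $B'_s$ and $B'_{s'}$, and let $\hat\gamma$ be smooth. Let $\tilde g$ be the function whose normalization is $\zeta\hat\gamma+(1-\zeta)\gamma_r$. The map $V=U(t-\tilde g(z))$ has slice excess $\frac\sigma2|\nabla\tilde g|^2$. We glue $V$ to $u$ by $V+\chi(z)(u-V)$ across an annulus of unit width in $B'_{s''r}\setminus B'_{s'r}$, where $\tilde g=g$. Since $W^0_{uu}$ is bounded,
\[ \mathcal E(V+\chi(u-V))+\mathcal E(u-\chi(u-V))\le\mathcal E(u)+\mathcal E(V)+C\|u-V\|^2. \]
As $\mathcal E\ge0$, the slice excess of the glued map is at most $C(\bar e+|\nabla g|^2+\|u-V\|^2)$. By \eqref{approx}, its integral over a suitable annulus is $o(r^{n-1}E)$. Minimality now gives
\[ \beta(B'_s)\le\frac\sigma2\int_{B'_s}|\nabla\hat\gamma|^2+C\int_{B'_{s''}\setminus B'_s}\big(|\nabla\hat\gamma|^2+|\nabla\zeta|^2|\hat\gamma-\gamma|^2\big)+C\beta'\big(\overline{B'_{s''}}\setminus B'_s\big). \]
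Let $\hat\gamma\to\gamma+\psi$ in $W^{1,2}$, with $\psi\in C_c^\infty(B'_s)$, and then let $s''\downarrow s$. For almost every $s$ we get $\beta(B'_s)\le\frac\sigma2\int_{B'_s}|\nabla(\gamma+\psi)|^2$. Hence $\gamma$ is harmonic and $\beta=\frac\sigma2|\nabla\gamma|^2\dd z$.

Let $\nu'$ be the unit vector parallel to $(-\sqrt E\,\nabla\gamma(0),1)$. Then
\[ \int e_{\nu'}\dd t=\bar e+\sigma(1-\nu'_n)+\sigma\nu'_z\cdot\nabla H. \]
After rescaling and division by $E$, this converges to $\frac\sigma2|\nabla\gamma-\nabla\gamma(0)|^2$ as a measure. Thus $\limsup E(\tau r)/E\le C\tau^2$, with $C$ independent of $\tau$. This is a contradiction for small $\tau$.

\subsubsection*{Step 3}
Iterating \eqref{decay} from $r=\delta_1L$ gives
\begin{equation}\label{decay2}
E(r)\le C(r/L)^{1/2}+Cr^{-2n},\text{ for }r_1\le r\le\delta_1L.
\end{equation}
In (i), the limit is a well if $\dist(x_j,I)\to\infty$. Otherwise it is not constant, and by \eqref{decay2} it satisfies $\min_\nu\int_{B_r}e_\nu\to0$ as $r\to\infty$. So $e_\nu\equiv0$ for some $\nu$. The limit then depends only on $\nu\cdot x$ and is a connection of action $\sigma$. Hypothesis \ref{h3} gives (i).

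For (ii), \eqref{growth}, \eqref{enu} and \eqref{decay2} show that the optimal directions at $p$ for the radii $r$ and $4\delta L$ differ by at most $C(r^{-n}+\delta^{1/4})$. For fixed large $r$ and large $L$, part (i) shows that $\Sigma$ is $C^1$ near $p$, with inner normal close to the first direction. By Step 1, the second direction is almost the same for all points of $\Sigma\cap B_{2\delta L}(p)$. Hence the inner normal stays as close as we wish to a fixed $\nu$. A line parallel to $\nu$ therefore crosses $\Sigma$ at most once in that ball. By Step 1 it does cross if it meets $B_{\delta L}(p)$.
\end{proof}

From now on $L$ is large. By (i), $I\subset N_C(\Sigma)$, so \eqref{tails} holds with $\Sigma$ in place of $I$. We denote by $\ell=\ell_u$ the intrinsic distance on $\Sigma\subset\R^n$, which is infinite between different components. By (ii), $\ell(p,q)\le2|p-q|$ if $|p-q|\le cL$.

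\subsection{The interface above the period}\label{s-above}
In this subsection lengths are measured in units of $L$. Part (ii) of the next lemma is in the spirit of Bombieri and Giusti \cite{bg}.

\begin{lemma}\label{l-large}
Let $R\ge1$.
\begin{enumerate}
\item[(i)] $\Hn(\Sigma\cap B_R(x))\le CR^{n-1}$, and each component of $\Sigma\cap B_R(x)$ has $\ell$-diameter at most $CR^n$.
\item[(ii)] Each component of $B_R(x)\setminus\Sigma$ that meets $B_{R/2}(x)$ has volume at least $cR^n$.
\item[(iii)] For $x\in\Sigma$ and $0<\tau<1$, $|N_{\tau R}(\Sigma)\cap B_R(x)|\le C\tau R^n$. The ball $B_R(x)$ contains a ball of radius $cR$ in $P$ and another outside $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta$ correspond to $\eta=\frac1{10}$ in Proposition \ref{p-reg}. The area bound follows from \eqref{growth}. The diameter bound follows by covering $B_R(x)$ with balls of radius $\delta/4$.

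For (ii), let $A$ be the component, say $A\subset P$, and put $V(r)=|A\cap B_r(x)|$ and $\Pi(r)=\Hn(\partial A\cap B_r(x))$. The claim is clear for bounded $R$, so let $R/2\le r\le R-4$ with $R$ large. Each point of $\partial A\cap B_{R-1}(x)$ is the center of a ball of radius $\delta$ in which $\Sigma$ is one graph, with $A$ on its upper side. Hence $V(R/2+1)\ge c$ and
\[ \Pi(r+2)-\Pi(r-1)+\big|N_{\delta/5}(A)\cap(B_{r+2}\setminus B_{r-1})\big|\le C\big(V(r+3)-V(r-2)\big). \]
Apply \eqref{cut} with $a=a_-$ to the union of the grid cubes that meet $N_{\delta/10}(A)\cap B_s(x)$, and average over $s\in(r,r+1)$. The left side is at least $cL^{n-1}\Pi(r-1)$. The faces near $\partial B_s(x)$ contribute at most $CL^{n-1}(V(r+3)-V(r-2))$. The other faces lie outside $P$, at distance at least $\delta/20$ from $\Sigma$, and by \eqref{tails} they contribute at most $CL^ne^{-cL}\Pi(r+2)$.

Thus $\Pi(r-1)\le C(V(r+3)-V(r-2))$. The isoperimetric inequality then gives
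\[ V(r-2)^{(n-1)/n}\le C\big(V(r+3)-V(r-2)\big). \]
So $V^{1/n}$ increases by a fixed amount over each interval of length $5$ beyond $R/2+1$. This proves (ii).

By (ii) and the relative isoperimetric inequality, $\Hn(\Sigma\cap B_r(p))\ge cr^{n-1}$ for $p\in\Sigma$ and all $r>0$. With (i) this gives the bound on $N_{\tau R}(\Sigma)$. The two balls are found by taking $\tau$ small and using (ii).
\end{proof}

\section{The Exchange Lemma}\label{s-exch}

\subsection{Blow-up of a pair}
Let $u\not\equiv v$ be periodic minimizers on the same cylinder, and let $d=v-u$. With $\kappa$ from Lemma \ref{l-liouville}, we measure the local size of $d$ by
\[ \rho(x)=\max_{y\in\R^n}e^{-\kappa|x-y|}|d(y)|>0. \]
Then $\rho(x)\le e^{\kappa|x-x'|}\rho(x')$, and $\rho$ decays exponentially at the ends of $X$. A point $y$ that realizes the maximum is a \emph{peak}, that is, $|d(y)|=\rho(y)$. Since $d$ solves a linear system with bounded Lipschitz coefficients,
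\begin{equation}\label{schauder}
|d|+|\nabla d|+|\nabla^2d|\le C\rho.
\end{equation}
Let $s_u$ be the signed distance from $\Sigma_u$, positive inside $P(u)$. The \emph{wall} is the set
\[ Z=\{x\mid s_u(x)=s_v(x)\}. \]

\begin{lemma}\label{l-pair}
Consider a sequence of such pairs with $L\to\infty$, each translated by an arbitrary vector. Along a subsequence, $d/\rho(0)\to\bar d$ in $C^1_{\rm loc}$, and one of the following holds.
\begin{enumerate}
\item[(a)] $u$ and $v$ tend to the same well, and $\bar d=0$.
\item[(b)] $u$ and $v$ tend to the same planar connection $U(t)$, and $\bar d=w(z)U'(t)$ with $w$ harmonic.
\item[(c)] $u$ and $v$ tend to different limits $U(t_1)$ and $U(t_2)$, where each $t_i$ is affine with unit gradient or is identically $\pm\infty$, and $\bar d$ is a positive multiple of $U(t_2)-U(t_1)$.
\end{enumerate}
If $\bar d(x)\ne0$, then near $x$ the function $s_v-s_u$ eventually has the strict sign of $w$ in case {\rm(b)}, and of $t_2-t_1$ in case {\rm(c)}.
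\end{lemma}

\begin{proof}
The three cases follow from Proposition \ref{p-reg}, \eqref{schauder} and Lemma \ref{l-liouville}. In case (c), $s_u\to t_1$ and $s_v\to t_2$ locally uniformly, which gives the sign.

In case (b), let $x=(z,t)$ and suppose that $w(z)>0$. Near $(z,0)$,
\[ \frac{|v-a_+|-|u-a_+|}{\rho(0)}\to w\,\frac{d}{dt}|U-a_+|<0. \]
So $P(u)\subset\inte P(v)$ within a fixed neighborhood of $(z,0)$. Both surfaces converge to $\{t=0\}$, so this neighborhood contains the points of $\Sigma_u$ and $\Sigma_v$ nearest to any point close to $x$. Hence $s_v>s_u$ near $x$. The case $w(z)<0$ is symmetric.
\end{proof}

We record two consequences. First, by (a), for large $L$,
\begin{equation}\label{peaks}
\text{every peak lies in } N_C(\Sigma_u\cup\Sigma_v)\text{ or in the symmetric difference }P(u)\triangle P(v).
\end{equation}
Second, $\bar d$ vanishes at every limit of points of $Z$. Hence there is $\eps=\eps(L)>0$, independent of the pair and of the cylinder, such that
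\begin{equation}\label{wall}
|d|\le\eps^2\rho\text{ on }Z,\qquad \eps(L)\to0\text{ as }L\to\infty.
\end{equation}

\subsection{The lemma}
Let $\delta_0>0$ be small and $K$ large. We consider two conditions on a ball $B_D(x)$.
\begin{enumerate}
\item[(R1)] Any two points of $\Sigma_u\cap B_D(x)$ are at $\ell_u$-distance at most $KD$, and the same holds for $v$.
\item[(R2)] If $B_D(x)$ meets both $\Sigma_u$ and $\Sigma_v$, then $B_{KD}(x)$ contains a point of $P(u)\cap P(v)$ and a point outside $P(u)\cup P(v)$.
\end{enumerate}
Condition (R1) holds when $D\le\delta_0L$. A \emph{defect} is a ball of radius $D\ge\delta_0L$ on which (R1) or (R2) fails. With $\kappa_1=K^{-3}$ and $\kappa_2=K^{-5}$, set
\begin{equation}\label{defD}
\D(x)=\sup\big\{e^{-\kappa_1D-\kappa_2|x-y|}\ \big|\ B_D(y)\text{ is a defect}\big\},
\end{equation}
and $\D=0$ if there is no defect. Every defect meets $\Sigma_u\cup\Sigma_v$, so $\D\in L^2(X)$.

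\begin{elemma}
There are $\delta_0,K_0>0$ such that the following holds for $K\ge K_0$ and $L\ge L_0(K)$. For any two periodic minimizers $u\not\equiv v$ on the same cylinder $X$, there is a function $S\ge0$ on $X$ such that
\begin{gather}
S(x)\le e^{\kappa_2|x-x'|}S(x'),\qquad \int_XS^2\le C_K\int_X\D^2,\label{ex1}\\
e^{-\kappa_2\ell_u(x,q)}\rho(q)\le C_KS(x),\text{ for }x\in\Sigma_u\cap\Sigma_v\text{ and } q\in\Sigma_u.\label{ex2}
\end{gather}
In particular, if there is no defect, then $\Sigma_u\cap\Sigma_v=\varnothing$.
\end{elemma}

\begin{proof}
\subsubsection*{Step 1. The cost of the exchange}
Let $\chi$ be the mollification at scale $\eps$ of the indicator function of $\{s_v<s_u\}$. Set
\[ \phi=\chi d,\qquad \tilde u=u+\phi,\qquad \tilde v=v-\phi. \]
These maps take the place of the minimum and the maximum in \eqref{lattice}. The function
\[ e(\tilde u)+e(\tilde v)-e(u)-e(v)=|\nabla\phi|^2-\nabla\phi\cdot\nabla d+O(|d|^2) \]
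vanishes outside $N_\eps(Z)$, where $\chi$ is locally $0$ or $1$.

On $N_\eps(Z)$, \eqref{schauder}, \eqref{wall} and Taylor's formula give
\[ |d|\le\eps|\nabla d|+C\eps^2\rho\le C\eps\rho. \]
Since $|\nabla\chi|\le C/\eps$, it follows that on this set
\begin{equation}\label{pointwise}
|e(\tilde u)+e(\tilde v)-e(u)-e(v)|\le C(|\nabla d|^2+\eps^2\rho^2).
\end{equation}
For $x\in Z$, multiply $\Delta d_i$ by a cut-off function times the truncation of $d_i$ at the levels $\pm C\eps\rho(x)$. Integration by parts and \eqref{schauder} give
\[ \int_{B_1(x)\cap N_\eps(Z)}|\nabla d|^2\le C\eps\rho(x)^2. \]
Thus $\tilde u,\tilde v\in\mathcal A$ and, with $N_2(Z)$ regarded as a subset of $X$,
\begin{equation}\label{cost}
0\le Q:=J_X(\tilde u)+J_X(\tilde v)-2\min_{\mathcal A}J_X\le C\eps\int_{N_2(Z)}\rho^2 .
\end{equation}

\subsubsection*{Step 2. The residual}
Let $\mathcal R=-\Delta\tilde u+W_u(x/L,\tilde u)$. We have $J_X(\tilde u)\le\min J_X+Q$ and
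\[ \min J_X\le J_X(\tilde u+\psi)\le J_X(\tilde u)+\langle\mathcal R,\psi\rangle+C\|\psi\|^2_{W^{1,2}}. \]
So $\|\mathcal R\|^2_{W^{-1,2}(X)}\le CQ$. Define
\[ G(x)^2=\int_{\R^n}e^{-2\kappa_2|x-y|}\|\mathcal R\|^2_{W^{-1,2}(B_1(y))}\dd y,\qquad S=G+\D. \]
Then the first inequality in \eqref{ex1} holds, and
\begin{equation}\label{Gbound}
\int_XG^2\le C_KQ.
\end{equation}

Suppose that $G(0)/\rho(0)\to0$ along a sequence as in Lemma \ref{l-pair}. Then $\mathcal R/\rho(0)\to0$ in distributions. In case (b), $\phi/\rho(0)\to\min\{w,0\}U'$ pointwise and locally boundedly. Since
\[ \mathcal R=-\Delta\phi+W_u(x/L,u+\phi)-W_u(x/L,u), \]
the function $\min\{w,0\}$ is harmonic. So $w$ does not change sign, and by Liouville's theorem it is constant. In case (c), $\tilde u\to U(\min\{t_1,t_2\})$. This limit solves the frozen system and is therefore $C^1$. As $U'\ne0$, the two planar connections are parallel translates, unless one of the limits is a well. We have shown that
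\begin{equation}\label{parallel}
\begin{gathered}
\text{if $G(0)/\rho(0)\to0$, $0\in\Sigma_u$ and $\bar d\not\equiv0$, then $\bar d$ is invariant along}\\
\text{the limit plane of $\Sigma_u$, and $\dist(0,\Sigma_u\cap\Sigma_v)\to\infty$.}
\end{gathered}
\end{equation}

\subsubsection*{Step 3. Moving a peak to $\Sigma_u$}
Let $p\in\Sigma_u$ with $\dist(p,\Sigma_v)<1$, let $y$ be a peak, and let $D=|y-p|$. Suppose that (R1) holds on $B_{D+C}(p)$, for a suitable $C$. We claim that there is $q\in\Sigma_u$ with
\begin{equation}\label{transport}
\ell_u(p,q)\le CK(D+1),\qquad \rho(q)\ge c\rho(y).
\end{equation}

If $y$ is far from both surfaces, then $y\in P(u)\triangle P(v)$ by \eqref{peaks}. We move from $y$ toward $p$ until we are at distance $1$ from $\Sigma_u\cup\Sigma_v$, where still $|d|\ge c$. Since $\rho\le2M$, in every case we find $y'\in(\Sigma_u\cup\Sigma_v)\cap B_{D+C}(p)$ with $\rho(y')\ge c\rho(y)$.

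If $y'\in\Sigma_u$, take $q=y'$. Otherwise, join a point of $\Sigma_v\cap B_1(p)$ to $y'$ by a path in $\Sigma_v$ of length at most $K(D+C)$. Follow it until its distance from $\Sigma_u$ equals $1$, in which case $|d|\ge c$ there, or else to its end. Let $q$ be a point of $\Sigma_u$ nearest to the stopping point. By Proposition \ref{p-reg}, the part we have followed is accompanied by a path in $\Sigma_u$ of comparable length. This proves \eqref{transport}.

\subsubsection*{Step 4. Crossing points}
Let $x\in\Sigma_u\cap\Sigma_v$, and let $p\in\Sigma_u$ maximize $e^{-\kappa_2\ell_u(x,p)}\rho(p)$. Then
\begin{equation}\label{maxp}
\rho(q)\le e^{\kappa_2\ell_u(p,q)}\rho(p),\text{ for }q\in\Sigma_u .
\end{equation}
We claim that $\rho(p)\le C_KS(p)$ for large $L$. Since $S(p)\le e^{\kappa_2\ell_u(x,p)}S(x)$, this implies \eqref{ex2}.

If the claim fails, there is a sequence with $L\to\infty$ and $S(p)/\rho(p)\to0$. Let $y$ realize $\rho(p)$, and let $D=|y-p|$, so that $\rho(y)=e^{\kappa D}\rho(p)$. Suppose that $D\to\infty$. Then $\rho(p)\to0$, and hence $\dist(p,\Sigma_v)\to0$. The ball $B_{D+C}(p)$ is not a defect, for otherwise $\D(p)\ge ce^{-\kappa_1D}\ge c\rho(p)$. So \eqref{transport} and \eqref{maxp} give
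\[ ce^{\kappa D}\le e^{C\kappa_2K(D+1)}, \]
which is impossible if $K$ is large.

Thus $D$ is bounded, and the blow-up at $p$ has $\bar d\not\equiv0$. By \eqref{parallel}, $|x-p|\to\infty$. Let $q$ be the point with $\ell_u(p,q)=1$ on a shortest path from $p$ to $x$. The choice of $p$ gives $\rho(q)\le e^{-\kappa_2}\rho(p)$. On the other hand, $q-p$ tends to a vector in the limit plane, so by \eqref{parallel}
\[ \rho(q)\ge e^{-\kappa D}|d(y+q-p)|=(1+o(1))\rho(p). \]
This contradiction proves \eqref{ex2}.

\subsubsection*{Step 5. The rest of the wall}
Let $\theta>0$ be a small constant, to be fixed in Step 6. Let $\delta$ correspond to $\eta=\theta/100$ in Proposition \ref{p-reg}, and put $\delta_0=\theta\delta/100$. For $x\in Z$ set $r(x)=|s_u(x)|+1$.

If $r(x)\le\delta_0L$, then both surfaces are graphs in $B_{\delta L/2}(x)$, in directions $\nu_u$ and $\nu_v$. In this case we call $x$ \emph{opposite} if $|\nu_u+\nu_v|<\theta$. If instead $|\nu_u+\nu_v|\ge\theta$, we move from $x$ by $20r(x)/\theta$ in the directions $\pm(\nu_u+\nu_v)$. This shows that (R2) holds on $B_{r(x)}(x)$ when $K>20/\theta$. We claim that
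\begin{equation}\label{wallbound}
\rho(x)\le C_KS(x),\text{ if $x\in Z$ is not opposite.}
\end{equation}

Write $r=r(x)$. Let $y$ realize $\rho(x)$, and let $D=|x-y|$. The ball $B_{r-1}(x)$ does not meet $P(u)\triangle P(v)$. So \eqref{peaks} gives $r\le D+C$, and for every $x\in Z$
\begin{equation}\label{depth}
\rho(x)=e^{-\kappa D}\rho(y)\le Ce^{-\kappa r(x)}.
\end{equation}
All the balls used below have radius at most $CK^2(D+1)$ and center within that distance from $x$. If one of them is a defect, then $\D(x)\ge\exp(-C\kappa_1K^2(D+1))\ge c\rho(x)$, and \eqref{wallbound} holds. So assume that none is a defect.

Suppose that $s_u(x)\ge0$; the other case is symmetric. The point of $\Sigma_u$ nearest to $x$ belongs to $P(v)$, and the point of $\Sigma_v$ nearest to $x$ belongs to $P(u)$. By (R2) there is $b\in B_{Kr}(x)$ outside $P(u)\cup P(v)$. The first point of $P(u)\cup P(v)$ on the segment from $b$ to $x$ lies on one of the surfaces, say $\Sigma_u$, and is not interior to the other set $P(v)$. By (R1) on $B_{Kr}(x)$, it is joined to the point of $\Sigma_u$ nearest to $x$ by a path in $\Sigma_u$ of length at most $K^2r$. This path meets $\Sigma_v$. Hence there is $x'\in\Sigma_u\cap\Sigma_v$ with $|x'-x|\le2K^2r$.

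Apply \eqref{transport} with $p=x'$, and then \eqref{ex2}. We obtain
\[ \rho(y)\le C_Ke^{C\kappa_2K^3D}S(x')\le C_Ke^{C\kappa_2K^3D}S(x). \]
Since $C\kappa_2K^3\le\kappa$ for large $K$, \eqref{depth} gives \eqref{wallbound}.

\subsubsection*{Step 6. Opposite points}
Let $x$ be opposite, and let $R=r(x)/\theta\le\delta L/100$. In $B_R(x)$ both surfaces lie in a slab of width $C\theta R$. On either side of this slab, exactly one of $s_u,s_v$ is positive. Hence $\tilde u$ is exponentially close to $a_-$ on \emph{both} sides, and $\tilde v$ is exponentially close to $a_+$. By \eqref{pointwise} and \eqref{depth}, and since $1/R\le\theta$,
\[ \int_{B_R(x)}\big(e(\tilde u)+e(\tilde v)+|\tilde u-a_-|^2+|\tilde v-a_+|^2\big)\le C\theta R^n. \]
We replace $\tilde u$ by $a_-$ and $\tilde v$ by $a_+$ inside a suitable sphere of radius between $R/2$ and $R-1$, and interpolate in a unit layer. The energy of the new maps in that layer is at most $C\theta R^{n-1}$.

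At each point, one of $\tilde u,\tilde v$ is within $C\eps$ of $u$, and $W(x/L,u)\ge c$ in a fixed neighborhood of $\Sigma_u$. So the energy removed from $B_{R/2}(x)$ is at least $cR^{n-1}$. We now fix $\theta$ so that the net gain is at least $cR^{n-1}/2$.

By Vitali's lemma there are such balls $B_{R_i}(x_i)$, disjoint in $X$, whose fivefold dilations cover the set $Z'$ of opposite points. Modifying the pair in all of them gives $\sum R_i^{n-1}\le CQ$. By \eqref{depth}, $\rho\le Ce^{-\kappa|s_u|}$ on $N_2(Z)$, and $\Sigma_u$ is a Lipschitz graph in $B_{6R_i}(x_i)$. Therefore
\[ \int_{N_2(Z')}\rho^2\le C\sum_iR_i^{n-1}\le CQ. \]
Together with \eqref{cost}, \eqref{Gbound} and \eqref{wallbound}, this gives
\[ Q\le C_K\eps\Big(Q+\int_X\D^2\Big). \]
For large $L$ we conclude that $Q\le\int_X\D^2$, and \eqref{Gbound} completes the proof of \eqref{ex1}.
\end{proof}

\section{Removing the defects}\label{s-def}

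\subsection{A failure of (R1) forces a crossing}
Here $u$ is a periodic minimizer, and lengths are again measured in units of $L$. The argument uses only Lemma \ref{l-large} and the local graph property.

\begin{lemma}\label{l-flat}
For every $\eta>0$ there is $R_\eta$ such that the following holds for $R\ge R_\eta$. Let $x\in\Sigma$, and let $\Gamma$ be the component of $\Sigma\cap B_{R^2}(x)$ through $x$. Suppose that, for each $k\in\Z^n$ with $|k|\le R^2$, the points of $\Gamma+k$ at distance at least $1$ from $\Sigma$ are all in $P$ or all outside $P$. Then $\Sigma\cap B_R(x)\subset\Gamma$, and there is a unit vector $\nu$ such that a point $y\in B_R(x)$ belongs to $P$ if $\nu\cdot(y-x)\ge\eta R$ and does not if $\nu\cdot(y-x)\le-\eta R$.
\end{lemma}

\begin{proof}
Take a sequence with $R_j\to\infty$, move $x$ to the origin, and rescale by $R_j$. By Lemma \ref{l-large}, along a subsequence $P_j\to P_\infty$ in $L^1_{\rm loc}$, and $\Sigma_j$ converges locally in the Hausdorff sense to the support $\Sigma_\infty$ of $\nabla\chi_{P_\infty}$, which is a null set. Also $\Gamma_j\to\Gamma_\infty\ni0$.

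A connected, properly embedded hypersurface separates a ball into two parts. By Lemma \ref{l-large}(ii), both sides of $\Gamma_j$ have volume at least $c$ in $B_1$. Hence $\Gamma_\infty$ disconnects $B_1$, and $\Hn(\Gamma_\infty)>0$.

Let $b\in\Gamma_\infty$ and $y,y+b\notin\Sigma_\infty$. The hypothesis, applied to lattice vectors with $k_j/R_j\to y$, shows that $y$ and $y+b$ are both in $P_\infty$ or both outside. So the closed group of translations that preserve $P_\infty$ contains $\Gamma_\infty$, and therefore it contains a hyperplane $\nu^\perp$. Thus $\Sigma_\infty$ is a union of hyperplanes parallel to $\nu^\perp$. By the area bound there are finitely many, so they lie in a slab $\{|\nu\cdot y|\le T\}$.

Fix $A\gg T+1$. By Lemma \ref{l-large}(ii), no component of $B_A\setminus\Sigma_j$ that meets $B_{A/2}$ can lie in $\{|\nu\cdot y|\le T+1\}$. So there are only two such components, namely those containing the two caps. Every component of $\Sigma_j\cap B_A$ that meets $B_{A/2}$ is adjacent to both. Since each of them separates $B_A$, there is only one. Hence $\Sigma_j\cap B_{A/2}\subset\Gamma_j$.

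It follows that $\Sigma_\infty\cap B_{A/2}\subset\Gamma_\infty$. A second hyperplane in $\Sigma_\infty$ would make $P_\infty$ periodic in the direction $\nu$ and produce infinitely many hyperplanes. So $P_\infty$ is a half-space, and the lemma follows.
\end{proof}

\begin{lemma}\label{l-cross}
Given $\delta_0>0$, there are $R_*$ and $K_1$ such that the following holds for $K\ge K_1$. Let $D\ge\delta_0$, and let $p,q\in\Sigma$ satisfy $|p-q|\le2D$ and $\ell(p,q)>KD$. Then there are $k\in\Z^n$ with $|k|\le R_*$ and $x,x'\in\Sigma$ such that
\[ |x-p|\le KD,\quad \ell(x,x')\le KD,\quad x+k\in\Sigma,\quad\dist(x'+k,\Sigma)\ge1. \]
\end{lemma}

\begin{proof}
We choose, in this order, $\eta$ small, $A$ large, $R\ge\max\{R_\eta,1/\eta\}$, $R_*=R^2$, and $K_1$ large. Suppose that the conclusion fails. By the intermediate value theorem we then have the following property.
\begin{enumerate}
\item[($*$)] If $x,x'\in\Sigma\cap B_{KD/2}(p)$, $\ell(x,x')\le KD/2$, $|k|\le R_*$ and $\dist(x'+k,\Sigma)\ge1$, then $x+k$ and $x'+k$ are both in $P$ or both outside $P$.
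\end{enumerate}
By Lemma \ref{l-large}(i), Lemma \ref{l-flat} applies at every $x\in\Sigma\cap B_{KD/4}(p)$. It gives a direction $\nu(x)$, and it shows that all points of $\Sigma\cap B_R(x)$ are within $\ell$-distance $C_R$ of $x$.

For two such points with $\ell(x,x')\le KD/2$ we have $|\nu(x)-\nu(x')|\le C\eta$. Otherwise there would be $k\in\Z^n$ with $|k|\le R/2$, $k\cdot\nu(x)\ge\eta R+1$ and $k\cdot\nu(x')\le-\eta R-1$, contrary to ($*$).

Let $f$ be the convolution of $\chi_P$ with a radially decreasing mollifier of radius $R/10$, and let $\Sigma'=\{f=\frac12\}$. In each ball $B_{R/2}(x)$ as above, $\Sigma'$ is a single smooth graph over $\nu(x)^\perp$, with slope at most $C\eta$ and within $C\eta R$ of $\Sigma$. A path of length $s$ in $\Sigma'$ is accompanied by a path of length at most $C_R(s+1)$ in $\Sigma$.

Put $T=A(D+R)$. For large $K$, the normal of $\Sigma'$ thus varies by at most $C\eta$ along paths of length $10T$ that start near $p$ or near $q$. Lifting rays from the tangent plane, we find graphs $\Gamma_p,\Gamma_q\subset\Sigma'$ over discs of radius $2T$, with slope at most $C\eta$, whose centers are within $C\eta R$ of $p$ and $q$.

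If $\dist(\Gamma_p,\Gamma_q)\le R/4$, then $\ell(p,q)\le C_RT\le KD$, contrary to our assumption. So the graphs are disjoint. Since their centers are within $2T/A$ of each other, their planes make an angle of at most $C(\eta+1/A)$. Hence the region of $B_T(p)$ between them has volume at most $C(\eta+1/A)T^n$.

Take a point of $B_{T/2}(p)\setminus\Sigma$ in this region, at distance at least $R/10$ from both graphs. A path that crosses the $C\eta R$-neighborhood of either graph has points in $P$ and points outside $P$, so it meets $\Sigma$. The component of $B_T(p)\setminus\Sigma$ that contains our point therefore has volume at most $C(\eta+1/A)T^n$. This contradicts Lemma \ref{l-large}(ii) if $\eta$ is small and $A$ is large.
\end{proof}

\subsection{Ordering of the minimizers}
We return to the original unit of length. Take $\delta_0$ from the Exchange Lemma and $R_*\ge1$ from Lemma \ref{l-cross}. Then take $K$ large, and finally $L$ large.

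\begin{proof}[Proof of Theorem \ref{t2}]
\subsubsection*{Step 1. Condition (R1) always holds}
Let $u$ be a periodic minimizer, and let $\mathcal K=\{k\in L\Z^n\mid|k|\le R_*L\}$. The cardinality of $\mathcal K$ does not depend on $L$. For $k\in\mathcal K$, the map $u_k=u(\cdot+k)$ is a periodic minimizer.

By Lemma \ref{l-large}(iii), within distance $CR_*L$ of each point of $\Sigma_u$ there is a ball of radius greater than $|k|$ inside $P(u)$, and another outside $P(u)$. So for large $K$ the pair $(u,u_k)$ satisfies (R2) on all balls of radius at least $\delta_0L$.

Define $\D_0$ as in \eqref{defD}, using only the balls on which (R1) fails for $\Sigma_u$. The function $\D$ of the pair $(u,u_k)$ is then at most $\D_0+\D_0(\cdot+k)$. Let $S_k$ be given by the Exchange Lemma, with $S_k=0$ if $u_k\equiv u$. Then
\begin{equation}\label{upper}
\sum_{k\in\mathcal K}\int_XS_k^2\le C_K\int_X\D_0^2 .
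\end{equation}

Suppose that (R1) fails for $\Sigma_u$ on $B_D(y)$, where necessarily $D\ge\delta_0L$. Lemma \ref{l-cross} gives $k\in\mathcal K$, a point $x\in\Sigma_u\cap\Sigma_{u_k}$ with $|x-y|\le(K+1)D$, and a point $x'\in\Sigma_u$ with $\ell_u(x,x')\le KD$ and $|u_k(x')-u(x')|\ge c$. By \eqref{ex1} and \eqref{ex2}, for every $y'$,
\[ C_KS_k(y')\ge e^{-\kappa_2(2K+1)D-\kappa_2|y'-y|}\ge e^{\kappa_1\delta_0L/2}\,e^{-\kappa_1D-\kappa_2|y'-y|}. \]
Taking the supremum over all such balls, we get
\[ \D_0\le C_Ke^{-\kappa_1\delta_0L/2}\max_{k\in\mathcal K}S_k. \]
For large $L$, this and \eqref{upper} force $\D_0=0$. So (R1) holds on every ball, for every periodic minimizer. In particular, $\Sigma_u$ is connected.

\subsubsection*{Step 2. Pairs without defects}
Let $u\not\equiv v$ be a pair without defects. By the Exchange Lemma, the connected surfaces $\Sigma_u$ and $\Sigma_v$ are disjoint. Follow a line in the direction $\omega$. Its first point in $\Sigma_u\cup\Sigma_v$ lies, say, in $\Sigma_v\setminus P(u)$, and hence $\Sigma_v\cap P(u)=\varnothing$. Its last point in $\Sigma_u\cup\Sigma_v$ belongs to both $P(u)$ and $P(v)$. It must therefore lie on $\Sigma_u$, and hence $\Sigma_u\subset\inte P(v)$. The set $P(u)\setminus P(v)$ then has no boundary, so it is empty. Thus $P(u)\subset\inte P(v)$.

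Suppose now that $v=u_k$ for some $k\in L\Z^n$ and that the pair has no defects. The set $P(u)$ lies between two half-spaces normal to $\omega$. So if $\omega\cdot k>0$, the inclusion $P(u)\subset P(u)+k$ cannot be iterated, and $P(u)+k\subset P(u)$. If $\omega\cdot k=0$, a multiple of $k$ belongs to $\Lambda$. Strict inclusion is then impossible, and $u_k\equiv u$. Thus \eqref{birkhoff} holds for this $k$. By Step 1, it holds for all $k\in\mathcal K$.

\subsubsection*{Step 3. Arbitrary pairs}
By Lemma \ref{l-large}(iii), $P(u)$ contains a cube of side $L$ within distance $CL$ of each point of $\Sigma_u$. By \eqref{birkhoff} for the vectors $\pm Le_i$, it contains an orthant with vertex in that cube, whose orientation depends only on $\omega$. In the same way, the complement of $P(u)$ contains an opposite orthant.

Two translates of an orthant with vertices in $B_{D+CL}(x)$ meet in $B_{C(D+L)}(x)$. So for large $K$, any two periodic minimizers on $X$ satisfy (R2) for $D\ge\delta_0L$. No pair has defects, and Step 2 gives the ordering, as well as \eqref{birkhoff} for all $k\in L\Z^n$.

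\subsubsection*{Step 4. Width and minimality}
Let $p\in\Sigma_u$. The translates of the cube in Step 3 by the vectors $k\in L\Z^n$ with $\omega\cdot k\ge0$ cover $\{\omega\cdot(x-p)\ge CL\}$. This half-space is therefore contained in $P(u)$. Likewise, $\{\omega\cdot(x-p)\le-CL\}$ is disjoint from $P(u)$. After a lattice translation $|p|\le\sqrt nL$, and \eqref{tails} gives \eqref{width}.

Finally, let $j$ be a positive integer. By \eqref{birkhoff}, a periodic minimizer for the lattice $j\Lambda$ is $\Lambda$-periodic. So the minimal energy on $\R^n/j\Lambda$ is $j^{n-1}$ times the minimal energy on $X$, and $u$ attains it. Every compact set embeds in $\R^n/j\Lambda$ for large $j$, so $u$ is a minimizer on $\R^n$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{t1}]
The orthogonal complement of $L\Z^n\cap\omega^\perp$ is a rational subspace that contains $\omega$. Choose rational directions $\omega_j\to\omega$ in it, and periodic minimizers $u_j$ that satisfy \eqref{width} for $\omega_j$. A subsequence converges in $C^2_{\rm loc}$ to a minimizer $u$, which satisfies \eqref{width} and is invariant under $L\Z^n\cap\omega^\perp$.

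If $\omega\cdot k>0$, then $\omega_j\cdot k>0$ for large $j$. Hence $|u(x)-a_+|<r_0$ implies $x+k\in P(u)$. By Proposition \ref{p-reg}(i), the gradient of $|u_j-a_+|$ is bounded away from zero where this function is close to $r_0$. So $P(u)$ is the closure of $\{|u-a_+|<r_0\}$, and \eqref{birkhoff} follows.
\end{proof}

\section{A system without plane-like minimizers}\label{s-ex}

\begin{proof}[Proof of Theorem \ref{t3}]
Choose two smooth, disjoint, embedded curves $A,B:\R\to\R^2$ from $a_-$ to $a_+$, with nonvanishing speed, such that
\[ A(t)=a_\pm+e^{\mp t}e_1,\qquad B(t)=a_\pm+e^{\mp t}e_2,\text{ for }\pm t\text{ large}. \]
Let $\mathbb T^2=\R^2/\Z^2$. The graphs of the maps $A(x_2)$ and $B(x_1)$ project to disjoint embedded surfaces $\mathcal S_A$ and $\mathcal S_B$ in $\mathbb T^2\times\R^2$. Let $\mathcal S$ be the compact set formed by these surfaces and $\mathbb T^2\times\{a_-,a_+\}$.

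We construct a smooth field $\xi=(\xi_1,\xi_2)(x,u)$ on $\mathbb T^2\times\R^2$, with compact support. Near the wells we set
\[ \xi_1=c_1^\pm\mp\tfrac12(u-a_\pm)_2^2,\qquad\xi_2=c_2^\pm\mp\tfrac12(u-a_\pm)_1^2, \]
where $c_1^-=c_2^-=0$, $c_1^+=\int|B'|^2$ and $c_2^+=\int|A'|^2$. Near $\mathcal S_A$ we let $\xi_2$ be a function of $u$ alone, with value $\int_{-\infty}^t|A'|^2$ and gradient $A'(t)$ at $u=A(t)$. We let $\xi_1=f(t)$ there, where $t$ is the local lift of $x_2$ along $\mathcal S_A$ and $f=c_1^\pm$ for $\pm t$ large. Near $\mathcal S_B$ we do the same with the indices exchanged.

These definitions agree to first order along $\mathcal S$ where they overlap, so they can be glued by a partition of unity. Then $\dive_x\xi=0$ on $\mathcal S$, and the maps $A(x_2-j)$ and $B(x_1-j)$, $j\in\Z$, solve
\begin{equation}\label{first}
\partial_iu=\nabla_u\xi_i(x,u),\qquad i=1,2.
\end{equation}

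Let $\Psi\ge0$ be smooth, vanish exactly on $\mathcal S$, and equal $|u|^2$ for large $|u|$. Set
\[ W=\tfrac12|\nabla_u\xi|^2+\dive_x\xi+\lambda\Psi. \]
The sum of the first two terms equals $\frac12|u-a_\pm|^2$ near the wells and is positive on $\mathcal S_A\cup\mathcal S_B$. So Hypotheses \ref{h1} and \ref{h2} hold for large $\lambda$. For every map $u$,
\[ e^*(u):=e(u)-\dive[\xi(x,u)]=\tfrac12|\nabla u-\nabla_u\xi|^2+\lambda\Psi(x,u)\ge0, \]
and minimizers of $J$ also minimize $\int e^*$.

Suppose that $u$ is a minimizer that tends uniformly to $a_\pm$ as $\omega\cdot x\to\pm\infty$, where $\omega_1,\omega_2>0$. The convergence is then exponential. For large $T$, let $\Omega$ be the rhombus with vertices $\pm T(-\omega_2,\omega_1)$ and $\pm NT\omega$, where $N$ is large and depends only on $\omega$. Let $(i,j)\in\Z^2$ be a lattice point nearest to $-T(\omega_2,\omega_1)$.

We define a competitor as $u$ outside $\Omega$. Inside $\Omega$ we take $B(x_1-i)$ where $x_1-i<x_2-j$, and $A(x_2-j)$ elsewhere. We interpolate in unit neighborhoods of $\partial\Omega$ and of the line $x_1-i=x_2-j$. In these neighborhoods the maps being interpolated are close to the same well, exponentially in the distance from the three points $\pm T(-\omega_2,\omega_1)$ and $(i,j)$. In the rest of $\Omega$ the competitor has $e^*=0$. Thus $\int_\Omega e^*(u)$ is bounded independently of $T$, and $\int_{\R^2}e^*(u)<\infty$.

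Translate $u$ by lattice vectors that tend to infinity within a bounded distance of $\omega^\perp$. A limit $u_\infty$ still tends to $a_\pm$ uniformly as $\omega\cdot x\to\pm\infty$, and $e^*(u_\infty)=0$. So $u_\infty$ solves \eqref{first}, and its graph lies in $\mathcal S$. At a point where it is not a well, it agrees with one of the maps $A(x_2-j)$ or $B(x_1-j)$. By uniqueness for \eqref{first} along lines, it agrees with that map everywhere. This is impossible, since $\omega$ is parallel to neither axis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{af}
N.~D.~Alikakos and G.~Fusco.
\newblock A maximum principle for systems with variational structure and an application to standing waves.
\newblock {\em J.\ Eur.\ Math.\ Soc.} {\bf 17} (2015), pp.~1547--1567.

\bibitem{afs}
N.~D.~Alikakos, G.~Fusco, and P.~Smyrnelis.
\newblock {\em Elliptic systems of phase transition type}.
\newblock Birkh\"auser, 2018.

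\bibitem{baldo}
S.~Baldo.
\newblock Minimal interface criterion for phase transitions in mixtures of Cahn--Hilliard fluids.
\newblock {\em Ann.\ Inst.\ H.\ Poincar\'e Anal.\ Non Lin\'eaire} {\bf 7} (1990), pp.~67--90.

\bibitem{bangert}
V.~Bangert.
\newblock On minimal laminations of the torus.
\newblock {\em Ann.\ Inst.\ H.\ Poincar\'e Anal.\ Non Lin\'eaire} {\bf 6} (1989), pp.~95--138.

\bibitem{bg}
E.~Bombieri and E.~Giusti.
\newblock Harnack's inequality for elliptic differential equations on minimal surfaces.
\newblock {\em Invent.\ Math.} {\bf 15} (1972), pp.~24--46.

\bibitem{bmr}
J.~Byeon, P.~Montecchiari, and P.~H.~Rabinowitz.
\newblock A double well potential system.
\newblock {\em Anal.\ PDE} {\bf 9} (2016), pp.~1737--1772.

\bibitem{cl}
L.~A.~Caffarelli and R.~de la Llave.
\newblock Planelike minimizers in periodic media.
\newblock {\em Comm.\ Pure Appl.\ Math.} {\bf 54} (2001), pp.~1403--1441.

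\bibitem{cfhp}
R.~Cristoferi, I.~Fonseca, A.~Hagerty, and C.~Popovici.
\newblock A homogenization result in the gradient theory of phase transitions.
\newblock {\em Interfaces Free Bound.} {\bf 21} (2019), pp.~367--408.

\bibitem{eg}
L.~C.~Evans and R.~F.~Gariepy.
\newblock {\em Measure theory and fine properties of functions}.
\newblock CRC Press, 1992.

\bibitem{fls}
J.~Fischer, T.~Laux, and T.~M.~Simon.
\newblock Convergence rates of the Allen--Cahn equation to mean curvature flow: a short proof based on relative entropies.
\newblock {\em SIAM J.\ Math.\ Anal.} {\bf 52} (2020), pp.~6222--6233.

\bibitem{ft}
I.~Fonseca and L.~Tartar.
\newblock The gradient theory of phase transitions for systems with two potential wells.
\newblock {\em Proc.\ Roy.\ Soc.\ Edinburgh Sect.\ A} {\bf 111} (1989), pp.~89--102.

\bibitem{giusti}
E.~Giusti.
\newblock {\em Minimal surfaces and functions of bounded variation}.
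\newblock Birkh\"auser, 1984.

\bibitem{hedlund}
G.~A.~Hedlund.
\newblock Geodesics on a two-dimensional Riemannian manifold with periodic coefficients.
\newblock {\em Ann.\ of Math.} {\bf 33} (1932), pp.~719--739.

\bibitem{morse}
H.~M.~Morse.
\newblock A fundamental class of geodesics on any closed surface of genus greater than one.
\newblock {\em Trans.\ Amer.\ Math.\ Soc.} {\bf 26} (1924), pp.~25--60.

\bibitem{moser}
J.~Moser.
\newblock Minimal solutions of variational problems on a torus.
\newblock {\em Ann.\ Inst.\ H.\ Poincar\'e Anal.\ Non Lin\'eaire} {\bf 3} (1986), pp.~229--272.

\bibitem{rs}
P.~H.~Rabinowitz and E.~W.~Stredulinsky.
\newblock {\em Extensions of Moser--Bangert theory}.
\newblock Birkh\"auser, 2011.

\bibitem{ss}
\'E.~Sandier and P.~Sternberg.
\newblock Allen--Cahn solutions with triple junction structure at infinity.
\newblock {\em Comm.\ Pure Appl.\ Math.} {\bf 77} (2024), pp.~4163--4211.

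\bibitem{savin}
O.~Savin.
\newblock Regularity of flat level sets in phase transitions.
\newblock {\em Ann.\ of Math.} {\bf 169} (2009), pp.~41--78.

\bibitem{schatzman}
M.~Schatzman.
\newblock Asymmetric heteroclinic double layers.
\newblock {\em ESAIM Control Optim.\ Calc.\ Var.} {\bf 8} (2002), pp.~965--1005.

\bibitem{val}
E.~Valdinoci.
\newblock Plane-like minimizers in periodic media: jet flows and Ginzburg--Landau-type functionals.
\newblock {\em J.\ Reine Angew.\ Math.} {\bf 574} (2004), pp.~147--185.

\bibitem{wang}
K.~Wang.
\newblock A new proof of Savin's theorem on Allen--Cahn equations.
\newblock {\em J.\ Eur.\ Math.\ Soc.} {\bf 19} (2017), pp.~2997--3051.

\end{thebibliography}

\end{document}
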